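\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Mad}{\mathbf{Mad}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Counterexamples to ULC without curvature]{Counterexamples to the uniform Littlewood conjecture: winning without curvature}
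\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the set of real pairs $(x,y)$ with
$$\limsup_{Q\to+\infty}Q\cdot\min_{1\leq q\leq Q}\la qx\ra\la qy\ra>0,$$
and let $\cR$ be the union of all rational lines, which is disjoint from $E$. We prove that $E\cup\cR$ is winning even if Alice may delete only horizontal and vertical strips. Consequently $E$ is absolutely winning on every line that is not rational and on every strictly convex curve, with no Diophantine or smoothness assumption. Moreover, $E\cup\cR$ is absolutely winning on every $C^{1,1}$ curve, and this fails for a curve which is $C^{1,\alpha}$ for all $\alpha<1$. For a prescribed sparse sequence of values of $Q$, we show that on a winning set the multiplicative condition is equivalent to its counterpart for the single weight $(\frac12,\frac12)$.
\end{abstract}

\maketitle

\section{Introduction}

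\subsection{The uniform Littlewood conjecture}
Write $\la x\ra$ for the distance from $x\in\RR$ to $\ZZ$. Littlewood's conjecture asserts that $\liminf_{q\to+\infty}q\la qx\ra\la qy\ra=0$ for all real $x$ and $y$. By \cite{EKL06} it holds outside a set of Hausdorff dimension zero. For $z=(x,y)$ and $Q\geq1$, put
\[
\Phi(z;Q):=Q\cdot\min_{1\leq q\leq Q}\la qx\ra\la qy\ra,\qquad
E:=\Big\{z\in\RR^2:\limsup_{Q\to+\infty}\Phi(z;Q)>0\Big\}.
\]
Bandi, Fregoli, and Kleinbock \cite{BFK25} showed that $E$ is Lebesgue null and asked whether it is empty. This uniform Littlewood conjecture was disproved by Schleischitz \cite{Sch26}; see also \cite{Mos26}. Shulga \cite{Shu26} showed that $E$ has Hausdorff dimension at least $3/2$.

The strongest results on $E$ are due to Neckrasov, Wu, and Yang \cite{NWY26}. They proved that $E$ is hyperplane absolute winning (HAW). They also proved that it is absolutely winning on $C^2$ curves whose curvature is nonzero on an absolutely winning set, and on the lines $y=ax+b$ with $a\neq0$ and
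\begin{equation}\label{E:ABV}
\liminf_{q\to+\infty}q^{2-\eps}\max\{\la qa\ra,\la qb\ra\}>0\quad\text{for some }\eps>0.
\end{equation}
They observed that $E$ misses every rational line, and left the other lines open. Both hypotheses serve to supply badly approximable points on the curve, through \cite{ABV18}. Such points need not exist on a general line.

We show that badly approximable points are not needed. Call a subset of $\RR^2$ \emph{coordinate winning} if it is winning for the potential game in which Alice deletes only neighborhoods of horizontal and vertical lines (Section \ref{S:games}). This property is strictly stronger than HAW and, unlike HAW, it passes to curves. Let $\cR$ denote the union of all rational lines.

\begin{theorem}\label{T:main}
The set $E\cup\cR$ is coordinate winning.
\end{theorem}

Since $\RR^2\setminus\cR$ is HAW, Theorem \ref{T:main} contains the main theorem of \cite{NWY26}.

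\subsection{A version for fixed sequences}
We write a rational line $L$ as $Ax+By+C=0$ with coprime integers $A,B,C$, and put $L(z):=Ax+By+C$ and $\xi(L):=\max\{|A|,|B|\}$. Approximation with equal weights at the level $Q$ is measured by
\[
\ell(z;Q):=\min_L\max\big\{Q^{-1/2}\xi(L),\;Q|L(z)|\big\}.
\]
The set of badly approximable pairs is $\Bad=\{z:\inf_{Q\geq1}\ell(z;Q)>0\}$. For an increasing sequence $\bQ=(Q_m)$ with $1\leq Q_m\to+\infty$, define
\[
E_{\bQ}:=\Big\{z:\liminf_{m\to+\infty}\Phi(z;Q_m)>0\Big\},\qquad
D_{\bQ}:=\Big\{z:\liminf_{m\to+\infty}\ell(z;Q_m)>0\Big\}.
\]
One always has $E_{\bQ}\subseteq D_{\bQ}$; see \eqref{E:transference}. We call $\bQ$ \emph{sparse} if the number of its terms in $[N,N^2]$ is bounded independently of $N$. The sequences with $Q_{m+1}\gg Q_m^\tau$, $\tau>1$, treated in \cite{NWY26} are sparse.

\begin{theorem}\label{T:seq}
Let $\psi_m\in(0,1]$ satisfy
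\begin{equation}\label{E:sum}
K_\gamma:=\sup_{N\geq1}\sum_{N\leq Q_m\leq N^2}\psi_m^{\gamma}<+\infty\quad\text{for every }\gamma>0.
\end{equation}
Then the set
\[
\Big\{z:\liminf_{m\to+\infty}\psi_m^{-1}\Phi(z;Q_m)>0\Big\}\cup(\RR^2\setminus D_{\bQ})
\]
is coordinate winning. In particular, if $\bQ$ is sparse, then $E_{\bQ}$ and $D_{\bQ}$ coincide on a coordinate winning set.
\end{theorem}

The weights $\psi_m$ allow an application to the sets
\[
\Mad(f):=\Big\{(x,y):\liminf_{q\to+\infty}qf(q)\la qx\ra\la qy\ra>0\Big\}
\]
of Badziahin and Velani \cite{BV11}.

\begin{corollary}\label{C:Mad}
Let $f\geq1$ be nondecreasing, with $\log f(q)/\log\log q\to+\infty$. Then $\Mad(f)\cup(\RR^2\setminus\Bad)$ is coordinate winning, and $\Mad(f)$ is HAW.
\end{corollary}

Badziahin \cite{Bad13} proved that $\Mad(f)$ has full Hausdorff dimension already for $f(q)=\log q\log\log q$. Our method does not decide whether $\Mad(\log^\lambda q)$ is winning for some fixed $\lambda$. Nor does it apply to $E_{\bQ}$ when $\bQ$ is not sparse.

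\subsection{Winning property on curves and lines}
Let $J\subseteq\RR$ be an open interval and let $\cC$ be the graph of $F:J\to\RR$. We say that $S\subseteq\RR^2$ is \emph{absolutely winning on $\cC$} if $\{x\in J:(x,F(x))\in S\}$ is absolutely winning on $J$ in the sense of McMullen \cite{Mc10}. For locally Lipschitz $F$, such a set meets every arc of $\cC$ in Hausdorff dimension one. All our statements are symmetric in $x$ and $y$, so they also apply to graphs over the $y$-axis.

\begin{theorem}\label{T:curves}
Suppose that $F$ is convex, or locally bi-Lipschitz, or locally $C^{1,1}$. Then $E\cup\cR$ is absolutely winning on the graph $\cC$ of $F$. If in addition $\cC\cap\cR$ is countable, for example if $F$ is strictly convex, then $E$ is absolutely winning on $\cC$.
\end{theorem}

The second case includes all $C^1$ graphs with $F'\neq0$. The third includes all $C^2$ graphs, whatever the zero set of the curvature. For lines we obtain the following.

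\begin{theorem}\label{T:lines}
Let $\cC$ be a line which is not rational, and let $\bQ$ be sparse.
\begin{enumerate}
\item The set $E$ is absolutely winning on $\cC$.
\item If $\cC$ is not parallel to an axis, then $E_{\bQ}$ is absolutely winning on $\cC$ if and only if $D_{\bQ}$ is.
\item If $\cC=\RR\times\{b\}$, then $E_{\bQ}$ is absolutely winning on $\cC$ when
$$\liminf_{m\to+\infty}Q_m\cdot\min_{1\leq q\leq Q_m}\la qb\ra>0,$$
and $E_{\bQ}\cap\cC=\varnothing$ otherwise.
\end{enumerate}
\end{theorem}

Part (1) settles, for the set $E$, all the lines left open in \cite{NWY26}. The regularity in Theorem \ref{T:curves} cannot be lowered.

\begin{theorem}\label{T:sharp}
There is a function $F\in\bigcap_{\alpha<1}C^{1,\alpha}(\RR)$ such that $E\cup\cR$ is not absolutely winning on the graph of $F$. In particular, Theorem \ref{T:main} becomes false if Alice may delete only vertical strips.
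\end{theorem}

\subsection{Relationship to homogeneous dynamics}
For $s,t\geq0$, consider the unimodular lattice
\[
\Lambda(z;s,t):=\big\{\big(e^s(qx-p),\,e^t(qy-r),\,e^{-s-t}q\big):(p,r,q)\in\ZZ^3\big\},
\]
and let $\lambda_1\leq\lambda_2\leq\lambda_3$ be its successive minima for the supremum norm. Let $Q=e^{s+t}$. A nonzero vector of norm less than $1$ has $0<|q|<Q$, and $\Phi\leq1$ by Dirichlet's theorem. Hence $\Phi(z;Q)\leq\lambda_1^2$. When $s=t$, the dual lattice has a nonzero vector of norm $\ell(z;Q)$, so $3\lambda_3\ell(z;Q)\geq1$. Minkowski's inequality $\lambda_1^2\lambda_3\leq1$ now gives
\begin{equation}\label{E:transference}
\Phi(z;Q)\leq3\,\ell(z;Q).
\end{equation}
This proves $E_{\bQ}\subseteq D_{\bQ}$. It also proves $E\cap\cR=\varnothing$, since $\ell(z;Q)\to0$ for $z\in\cR$. By Mahler's compactness criterion, Theorem \ref{T:seq} has the following consequence.

\begin{corollary}
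Let $(e^{T_m})$ be sparse. For every $z$ in a coordinate winning set, the union of the segments $\{\Lambda(z;s,t):s,t\geq 0,\ s+t=T_m\}$ is bounded in the space of lattices if and only if the sequence of their midpoints is bounded.
\end{corollary}

\subsection{Organization of the paper and strategy of the proof}
Section \ref{S:games} describes the games. In Section \ref{S:danger} we replace $\Bad$ by a larger set $W$. A point of $W$ may be very close to a rational line, but at each level it is close to at most one. Alice can force the outcome into $W\cup\cR$ without deleting any oblique strip.

Following An \cite{An16}, we attach a rational line to each dangerous rational point. If this line has large coefficients, then all dangerous sets of the same scale lie in one thin horizontal or vertical strip. This is Lemma \ref{L:simplex}, which refines the multi-weight simplex lemma of \cite[Section 3]{NWY26}. If the line has small coefficients, then it is determined by the scale. Alice then leaves the line in place and avoids the rational points on it one at a time. The cost of these deletions is estimated in Section \ref{S:potential}.

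In Section \ref{S:win} we prove Theorems \ref{T:main} and \ref{T:seq}. Bob may follow a rational line for as long as he likes, so for Theorem \ref{T:main} Alice cannot choose the levels $Q$ in advance. She keeps all future levels available at bounded cost, and commits to a level once she sees that it is unobstructed. As in \cite[Section 7]{NWY26}, constants are removed by a countable intersection. Sections \ref{S:curves} and \ref{S:sharp} contain the proofs of the results on curves.

\section{Preliminaries on Potential Games}\label{S:games}

We use the supremum norm $|\cdot|$, so that balls in $\RR^2$ are squares. Let $\cH$ be a family of closed subsets of $\RR^d$, let $\beta\in(0,1)$ and let $\gamma>0$. In the \emph{$(\beta,\gamma)$-potential game} of \cite{FSU18}, Bob chooses closed balls $S_0\supseteq S_1\supseteq\cdots$ with radii $\rho_{k+1}\geq\beta\rho_k>0$. After seeing $S_k$, Alice \emph{deletes} at most countably many closed $r_i$-neighborhoods of members of $\cH$. Their \emph{potential} $\sum_ir_i^\gamma$ must not exceed $(\beta\rho_k)^\gamma$. Alice wins if $\rho_k\not\to0$, or if the \emph{outcome} $\bigcap_kS_k$ lies in a deleted set or in the target set. A target set is \emph{$\cH$-winning} if she has a winning strategy for all $\beta$ and $\gamma$.

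We say \emph{coordinate winning} when $\cH$ consists of the horizontal and vertical lines of $\RR^2$, and \emph{vertically winning} when it consists of the vertical lines. By \cite[Theorem C.8]{FSU18}, the points of $\RR$ give the absolutely winning sets, and the lines of the Euclidean plane give the HAW sets. Replacing each disc by its circumscribed square shows that coordinate winning sets are HAW. A set is absolutely winning \emph{on an open interval $J$} if Alice wins whenever $S_0\subset J$.

Countable intersections of $\cH$-winning sets are $\cH$-winning. Indeed, Alice can run simultaneously $(\beta_j,\gamma)$-strategies with $\sum_j\beta_j^\gamma\leq\beta^\gamma$. Sets with countable complement are winning in each of the games above.

It is convenient to index time by dyadic scales. Fix $\theta>0$ and an integer $n_0\geq1$ with $\theta2^{-n_0}<2\rho_0$. For $n\geq n_0$, \emph{stage $n$} is the first turn at which Bob's square has side at most $\theta2^{-n}$. We denote this square by $T_n$. Several stages may fall on one turn; they are then treated in increasing order.

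\begin{lemma}\label{L:stages}
There is $\eta=\eta(\beta,\gamma,\theta)>0$ such that Alice may legally delete, at every stage $n\geq n_0$, any family of potential at most $(\eta2^{-n})^\gamma$.
\end{lemma}

\begin{proof}
If stage $n$ falls on turn $k$, then $2\rho_k>\beta\theta2^{-n}$. So the total potential at this turn is at most $(1-2^{-\gamma})^{-1}\big(2\eta\rho_k/(\beta\theta)\big)^\gamma$.
\end{proof}

\begin{lemma}\label{L:transfer}
Let $F:J\to\RR$ be locally Lipschitz, and put $\phi(x):=(x,F(x))$.
\begin{enumerate}
\item If $S$ is vertically winning, then $\phi^{-1}(S)$ is absolutely winning on $J$.
\item Let $Z\subseteq J$ and $c>0$ be such that $|F(x)-F(x')|\geq c|x-x'|$ for $x,x'\in Z$. If $S$ is coordinate winning, then $\phi^{-1}(S)\cup(J\setminus Z)$ is absolutely winning on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\geq1$ be a Lipschitz constant for $F$ on Bob's first interval; in case (2), take also $M\geq1/c$. To his interval with center $x_k$ and radius $\rho_k$, associate the square with center $\phi(x_k)$ and radius $M\rho_k$. These squares are nested, and they shrink to the image of the outcome. Alice applies to them her $(\beta M^{-2},\gamma)$-strategy for $S$. The preimage of a vertical strip of half-width $r$ is contained in an interval of radius $Mr$. So is the part in $Z$ of the preimage of a horizontal one. She deletes these intervals, whose potential is at most $(\beta\rho_k)^\gamma$.
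\end{proof}

\section{The Dangerous Sets and Simplex Lemmata}\label{S:danger}

Rational points are written $P=(\frac pq,\frac rq)$ with $q\geq1$ and $\gcd(p,r,q)=1$. If $P\neq P'$ lie on the rational line $L$, then the cross product of $(p,r,q)$ and $(p',r',q')$ is a nonzero integer multiple of $(A,B,C)$. Therefore
\begin{equation}\label{E:spacing}
\Big|\frac pq-\frac{p'}{q'}\Big|\geq\frac{|B|}{qq'},\qquad
\Big|\frac rq-\frac{r'}{q'}\Big|\geq\frac{|A|}{qq'}.
\end{equation}

\subsection{A substitute for bad approximability}
Let $\mu(P)$ be the least $\mu$ such that two distinct rational lines with $\xi\leq\mu$ pass through $P$, and put $h(P):=q\mu(P)$. Related quantities occur in Cheung's work on singular pairs \cite{Che11}. Define
\[
W_c:=\big\{z\in\RR^2:|z-P|\geq c/h(P)\text{ for all }P\in\QQ^2\big\},\qquad W:=\bigcup_{c>0}W_c.
\]

\begin{lemma}\label{L:W}
The set $W\cup\cR$ is vertically winning.
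\end{lemma}

\begin{proof}
Let $P\neq P'$. One of the two lines in the definition of $\mu(P)$ misses $P'$, and for that line $1/q'\leq|L(P')|\leq2\mu(P)|P-P'|$. Multiplying by the symmetric inequality gives
\[
|P-P'|\geq\tfrac12\big(h(P)h(P')\big)^{-1/2}.
\]
Take $\theta=1/16$. Then at most one $P$ with $2^n\leq h(P)<2^{n+1}$ lies within distance $2^{-n-4}$ of $T_n$. At stage $n$, Alice deletes the vertical strip of half-width $\eta2^{-n}$ centered at this point, where $\eta\leq1/16$ is as in Lemma \ref{L:stages}.

An undeleted outcome $z$ satisfies $h(P)|z-P|\geq\eta$ whenever $h(P)\geq2^{n_0}$. The remaining rational points have bounded denominators. If $z\notin\cR$, they are at a positive distance from $z$, and so $z\in W$.
\end{proof}

\begin{lemma}\label{L:unique}
Let $0<c\leq1$, $z\in W_c$ and $N>0$. At most one rational line $L$ satisfies $\xi(L)^2\leq N$ and $N|L(z)|<c/2$.
\end{lemma}

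\begin{proof}
Suppose that $L\neq L'$ both do. Then $N\geq1$, and the two numbers
\[
B'L(z)-BL'(z),\qquad AL'(z)-A'L(z)
\]
have absolute value less than $cN^{-1/2}\leq1$. If the lines are parallel, these numbers are the integers $B'C-BC'$ and $AC'-A'C$. They do not both vanish, which is a contradiction.

Otherwise the lines meet at a rational point $P$ with $q\leq|AB'-A'B|$ and $\mu(P)\leq N^{1/2}$. The two numbers are then the coordinates of $(AB'-A'B)(z-P)$. Hence $|z-P|<c/(qN^{1/2})\leq c/h(P)$, contrary to $z\in W_c$.
\end{proof}

\subsection{Triples and the simplex lemma}
For $z=(x,y)\notin\cR$ and a rational point $P$, put
\[
a:=|qx-p|>0,\qquad b:=|qy-r|>0,\qquad\kappa:=qab.
\]
We call $(z,P,L)$ a \emph{triple} if $z\notin\cR$ and $L$ is a rational line through $P$ with
\begin{equation}\label{E:triple}
|A|a\leq\sqrt\kappa,\qquad|B|b\leq\sqrt\kappa.
\end{equation}
Every such pair $(z,P)$ extends to a triple. Indeed, the lattice $\{(A,B)\in\ZZ^2:q\mid Ap+Br\}$ has covolume $q$, and the closed box \eqref{E:triple} has area $4q$. So we may apply Minkowski's theorem and divide the resulting $(A,B,C)$ by its greatest common divisor. Every triple satisfies
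\begin{equation}\label{E:basic}
|AB|\leq q,\qquad\xi(L)\leq q,\qquad q|L(z)|\leq|A|a+|B|b\leq2\sqrt\kappa.
\end{equation}
For the second inequality, note that if one of $A,B$ vanishes, then the other divides $q$.

\begin{lemma}\label{L:simplex}
Let $U,V\geq1$ and $0<\sigma\leq1/16$. Consider a family of triples with
\[
U\leq q<2U,\qquad V\leq|A|<2V,\qquad\sqrt\kappa\leq\sigma,
\]
such that any two of their points $z,z'$ satisfy
\[
|x-x'|\leq\frac1{16UV},\qquad|y-y'|\leq\frac V{16U^2}.
\]
Then all these points $z$ lie in one vertical strip of half-width $4\sigma/(UV)$.
\end{lemma}

\begin{proof}
Choose a triple $(z_*,P_*,L_*)$ of the family with $|B_*|$ minimal. For any triple $(z,P,L)$ of the family, \eqref{E:triple} gives
\begin{equation}\label{E:cross}
|A_*|a\leq2\sigma,\qquad|B_*|b\leq\sigma.
\end{equation}
By \eqref{E:basic} we have $|B_*|\leq2U/V$, and therefore
\[
|L_*(z)|\leq|L_*(z_*)|+|A_*||x-x_*|+|B_*||y-y_*|\leq\frac{2\sigma+1/4}U.
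\]
Thus the integer $qL_*(P)$ satisfies
\[
|qL_*(P)|\leq q|L_*(z)|+|A_*|a+|B_*|b\leq7\sigma+\tfrac12<1,
\]
which means that $P\in L_*$.

Suppose that $P\neq P_*$, and put $D:=|r/q-r_*/q_*|$. By \eqref{E:spacing}, $D\geq V/(4U^2)\geq4|y-y_*|$. It follows that $D\leq(b+b_*)/U+D/4$. Using \eqref{E:cross} for both triples, we get
\[
\Big|\frac pq-\frac{p_*}{q_*}\Big|=\frac{|B_*|}{|A_*|}D\leq\frac43\cdot\frac{|B_*|(b+b_*)}{UV}\leq\frac{8\sigma}{3UV}.
\]
The final bound is trivial if $P=P_*$. Since $|x-p/q|=a/q\leq\sigma/(UV)$, we conclude that $|x-p_*/q_*|\leq4\sigma/(UV)$.
\end{proof}

\subsection{Definition of the dangerous sets}
Fix $0<\delta\leq1/16$. We treat two settings in parallel. The second is needed only for horizontal lines and horizontal tangents. Each setting specifies a set $Y\subseteq\RR^2$, a number $\theta$, a function $\ell_Y$ and numbers $N_n$. It also assigns a \emph{type} and a \emph{height} $H$ to every triple with $z\in Y$.

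\medskip\noindent\textbf{The general setting.} Put
\[
Y:=W_{8\delta},\qquad\theta:=\delta^2/64,\qquad\ell_Y:=\ell,\qquad N_n:=(2^{n+1}/\delta)^{2/3}.
\]
\begin{itemize}
\item Type 0: $\xi(L)\geq\delta\sqrt q$. Put $H:=q\xi(L)$.
\item Type 1: $\xi(L)<\delta\sqrt q$ and $|A|a\leq|B|b$. Then $B\neq0$. Put $H:=q^2/|B|$ and $d:=a/q$.
\item Type 2: $\xi(L)<\delta\sqrt q$ and $|A|a>|B|b$. Put $H:=q^2/|A|$ and $d:=b/q$.
\end{itemize}

\noindent\textbf{The flat setting.} Here $Y$ is any \emph{flat} set, by which we mean that for some $M>0$,
\[
|y-y'|\leq M|x-x'|^2\quad\text{for all }(x,y),(x',y')\in Y.
\]
Choose $0<\theta\leq1/64$ with $4M\theta^2\leq\delta$, and put
\[
\ell_Y(z;Q):=Q\cdot\min_{1\leq q\leq Q}\la qy\ra,\qquad N_n:=2^{n+1}.
\]
\begin{itemize}
\item Type 0: $A\neq0$. Put $H:=q|A|$.
\item Type 1: $A=0$. Put $H:=q^2/|B|$ and $d:=a/q$.
\end{itemize}

In both settings, the definitions and \eqref{E:basic} give
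\begin{equation}\label{E:height}
q\leq H\leq q^2,\qquad\text{and}\qquad q\leq N_n\ \text{ whenever }H<2^{n+1}.
\end{equation}
For Type 1 we have $q|L(z)|\leq2|B|b$, and symmetrically for Type 2. So for these two types,
\begin{equation}\label{E:dH}
dH\leq\frac{2ab}{|L(z)|}.
\end{equation}

Let $Q\geq1$ and $0<\eps\leq\delta/2$. A triple with $z\in Y$ is \emph{$(Q,\eps)$-dangerous} if
\begin{equation}\label{E:danger}
q\leq Q,\qquad ab\leq\eps^2/Q,\qquad\text{and, for Types 1 and 2,}\quad dH\leq2\eps^2/\delta.
\end{equation}
The \emph{dangerous set} $\Delta_n(Q,\eps)$ consists of the points $z$ of all $(Q,\eps)$-dangerous triples with $2^n\leq H<2^{n+1}$.

The next lemma shows that, at scale $n$, the single set $\Delta_n(N_n,\eps)$ accounts for all levels $Q\geq N_n$.

\begin{lemma}\label{L:cover}
Let $z\in Y\setminus\cR$ and $n_0\geq1$. The following holds for all $Q$ that are large in terms of $z$ and $n_0$, and all $0<\eps'\leq\eps\leq\delta/2$. If $\ell_Y(z;Q)\geq\delta$ and $\Phi(z;Q)\leq\eps'^2$, then there is $n\geq n_0$ such that either
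\[
z\in\Delta_n(N_n,\eps),\qquad\text{or}\qquad2^{n/2}\leq Q<N_n\ \text{ and }\ z\in\Delta_n(Q,\eps').
\]
\end{lemma}

\begin{proof}
There is a rational point $P$ with $q\leq Q$ and $ab\leq\eps'^2/Q$, since dividing $(p,r,q)$ by a common factor preserves both inequalities. Extend $(z,P)$ to a triple.

If the triple has Type 1 or 2, then $|L(z)|\geq\delta/Q$. In the general setting this follows from $\ell(z;Q)\geq\delta$ and $\xi(L)<\delta\sqrt Q$. In the flat setting it follows from $A=0$ and $1\leq|B|\leq Q$. By \eqref{E:dH}, the triple is therefore $(Q,\eps')$-dangerous, whatever its type.

Let $2^n\leq H<2^{n+1}$. Since $x$ and $y$ are irrational and $ab\leq1/Q$, the denominator $q$ is large when $Q$ is large. So \eqref{E:height} gives $n\geq n_0$ and $2^{n/2}\leq Q$. If $Q<N_n$, the second alternative holds. Otherwise $q\leq N_n\leq Q$, and the triple is $(N_n,\eps)$-dangerous.
\end{proof}

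\section{Potential Estimates}\label{S:potential}

\begin{proposition}\label{P:potential}
For every $\gamma>0$ there is a constant $C_\gamma$ with the following property. Let $n\geq1$, $Q\geq1$, $0<\eps\leq\delta/2$, and let $T$ be a square of side at most $\theta2^{-n}$. Then $\Delta_n(Q,\eps)\cap T$ is covered by a family of horizontal and vertical strips of potential at most $C_\gamma(\eps2^{-n})^\gamma$. In the flat setting, only vertical strips are needed.
\end{proposition}

\begin{proof}
All triples in this proof are $(Q,\eps)$-dangerous, with $z\in T$ and $2^n\leq H<2^{n+1}$. In particular, $\sqrt\kappa\leq\eps\sqrt{q/Q}$.

\medskip\noindent\emph{Type 0.} In the general setting we treat the triples with $|A|\geq|B|$; the others are handled in the same way by horizontal strips. Thus $H=q|A|$ in both settings. Group the triples according to the powers of two $U,V$ with $U\leq q<2U$ and $V\leq|A|<2V$. For a nonempty group, $U\leq Q$ and $UV\in\{2^{n-1},2^n\}$.

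We apply Lemma \ref{L:simplex} to each group, with $\sigma=\eps\sqrt{2U/Q}\leq1/16$. The condition on $|x-x'|$ holds because $\theta\leq1/16$. In the general setting $V\geq\delta\sqrt U/2$, and so
\[
|y-y'|\leq\frac{\delta^2}{64}2^{-n}\leq\frac{V^2}{16U}\cdot\frac1{UV}=\frac V{16U^2}.
\]
In the flat setting, $|y-y'|\leq M\theta^24^{-n}\leq1/(16U^2)$. Each group is therefore covered by a vertical strip of half-width $8\eps2^{-n}\sqrt{2U/Q}$. There are at most two groups for each $U$. So their total potential is at most
\[
2(1-2^{-\gamma/2})^{-1}(8\sqrt2\,\eps2^{-n})^\gamma.
\]

\medskip\noindent\emph{Types 1 and 2.} By symmetry it suffices to treat Type 1. Group the triples according to the integer $i\geq0$ with
\[
2^i\delta\leq\max\{\delta,Q|L(z)|\}<2^{i+1}\delta.
\]
In the $i$-th group we have
\begin{equation}\label{E:group}
|L(z)|<\frac{2^{i+1}\delta}Q,\qquad q\leq2^{-i}Q,\qquad d\leq2^{-i}\eps2^{-n}.
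\end{equation}
For $i=0$, the last two bounds follow from \eqref{E:danger} and $\eps\leq\delta/2$. For $i\geq1$ we have $2^i\delta/Q\leq|L(z)|\leq2\eps/q$ by \eqref{E:basic}. This gives the second bound, and with \eqref{E:dH} it gives the third.

We claim that all triples of the $i$-th group have the same line $L$. In the general setting, put $N:=\min\{2^{-i}Q,2^{2(n+1)/3}\}$. Since $q^{3/2}\leq H$, every triple of the group has $q\leq N$, and hence $\xi(L)^2\leq\delta^2N$. Fix a point $z_*\in Y\cap T$. Then
\[
|L(z_*)|\leq\frac{2^{i+1}\delta}Q+2\xi(L)\theta2^{-n}\leq\frac{2\delta}N+\frac{4\delta\theta}N\leq\frac{3\delta}N.
\]
Thus $\delta^2N|L(z_*)|<4\delta$. The claim follows from Lemma \ref{L:unique}, applied to $z_*\in W_{8\delta}$ with $\delta^2N$ in place of $N$.

In the flat setting, take two triples of the group. We have $|B|\leq q\leq\min\{2^{-i}Q,2^{n+1}\}$, and the same holds for $B'$. So
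\[
|BC'-B'C|\leq|B'||L(z)|+|B||L'(z')|+|BB'||y-y'|\leq4\delta+4M\theta^2<1.
\]
The left side is an integer, so $L=L'$. This proves the claim.

Next, any two triples of the group satisfy
\[
\Big|\frac pq-\frac{p'}{q'}\Big|\leq d+d'+\theta2^{-n}<2^{-n-1}<\frac1{\sqrt{HH'}}=\frac{|B|}{qq'}.
\]
By \eqref{E:spacing}, they have the same point $P$. By \eqref{E:group}, the $i$-th group is therefore covered by one vertical strip of half-width $2^{-i}\eps2^{-n}$. Summing over $i$ gives a potential of at most $(1-2^{-\gamma})^{-1}(\eps2^{-n})^\gamma$.
\end{proof}

\section{The Winning Strategy and Proofs of Theorems \ref{T:main} and \ref{T:seq}}\label{S:win}

In the two propositions below, \emph{winning} means coordinate winning in the general setting, and vertically winning in the flat setting. We take $n_0$ so large that $N_n\leq4^n$ for $n\geq n_0$. We say that Alice \emph{removes} $\Delta_n(Q,\eps)$ if, at stage $n$, she deletes the strips given by Proposition \ref{P:potential} for $T=T_n$.

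\subsection{Fixed levels}

\begin{proposition}\label{P:fixed}
Assume \eqref{E:sum}. Let $Y'$ be the set of $z\in Y\setminus\cR$ such that $\ell_Y(z;Q_m)\geq\delta$ for all large $m$. Then the set
\[
\Big\{z:\liminf_{m\to+\infty}\psi_m^{-1}\Phi(z;Q_m)>0\Big\}\cup(\RR^2\setminus Y')
\]
is winning.
\end{proposition}

\begin{proof}
At stage $n$, Alice removes $\Delta_n(N_n,\eps)$ and all the sets $\Delta_n(Q_m,\eps\sqrt{\psi_m})$ with $2^{n/2}\leq Q_m<N_n$. This range is covered by two intervals of the form $[N,N^2]$. So the potential used is at most $C_\gamma(1+2K_{\gamma/2})(\eps2^{-n})^\gamma$. By Lemma \ref{L:stages}, the strategy is legal when $\eps$ is small. If the outcome $z$ lies in $Y'$ and is not deleted, then Lemma \ref{L:cover} gives $\Phi(z;Q_m)>\eps^2\psi_m$ for all large $m$.
\end{proof}

\subsection{Levels chosen during the game}
We first show that there are infinitely many unobstructed levels, and that Alice can recognize them in time.

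\begin{lemma}\label{L:levels}
Let $z\in Y\setminus\cR$.
\begin{enumerate}
\item There are infinitely many powers of two $Q$ with $\ell_Y(z;Q)\geq2\delta$.
\item If $\ell_Y(z;Q)\geq2\delta$ and $Q<N_n$, then $\ell_Y(z';Q)\geq\delta$ for every $z'\in Y$ with $|z'-z|\leq\theta2^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N/2<Q\leq N$, then $\ell_Y(z;Q)\geq\ell_Y(z;N)/2$. So it suffices to find arbitrarily large real $N$ with $\ell_Y(z;N)\geq4\delta$. In the general setting, consider the sets
\[
O_L:=\{N>1:\xi(L)<4\delta\sqrt N,\ N|L(z)|<4\delta\}.
\]
They are open, they are bounded because $z\notin\cR$, and they are pairwise disjoint by Lemma \ref{L:unique}. By connectedness, they cannot cover a half-line.

In the flat setting, let $q_k\geq2$ be the denominator of a convergent of $y$. Then $\la qy\ra\geq1/(2q_k)$ for $1\leq q<q_k$. Hence $\ell_Y(z;q_k-1)\geq1/4\geq4\delta$.

(2) In the general setting, $Q<N_n$ implies $|z-z'|\leq Q^{-3/2}/2$. So every rational line satisfies
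\[
Q|L(z)|\leq Q|L(z')|+Q^{-1/2}\xi(L),
\]
and thus $\ell(z;Q)\leq2\ell(z';Q)$. In the flat setting, $|y-y'|\leq M\theta^24^{-n}\leq\delta Q^{-2}$. So $\ell_Y(z;Q)$ and $\ell_Y(z';Q)$ differ by at most $\delta$.
\end{proof}

\begin{proposition}\label{P:adaptive}
The set $E\cup\cR\cup(\RR^2\setminus Y)$ is winning.
\end{proposition}

\begin{proof}
Alice keeps a list of levels, which is initially empty. The interval $[N_{n-1},N_n)$ contains at most one power of two $Q$. At stage $n$, she adds this $Q$ to the list if
\begin{itemize}
\item $\ell_Y(z';Q)\geq\delta$ for all $z'\in Y\cap T_n$, and
\item $Q$ exceeds the square of every level already listed.
\end{itemize}
She then removes $\Delta_n(N_n,\eps)$, and also $\Delta_n(Q,\eps)$ for every listed $Q\in[2^{n/2},N_n)$. There are at most two such levels, because $N_n\leq4^n$. So the potential used is at most $3C_\gamma(\eps2^{-n})^\gamma$, and the strategy is legal when $\eps$ is small.

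Suppose that the outcome $z$ lies in $Y\setminus\cR$ and is not deleted. By Lemma \ref{L:levels}, infinitely many powers of two satisfy the first condition above. Hence the final list is infinite. Every listed $Q$ satisfies $\ell_Y(z;Q)\geq\delta$, and it is on the list at every stage $n$ with $Q<N_n$. By Lemma \ref{L:cover}, $\Phi(z;Q)>\eps^2$ for all large listed $Q$. Thus $z\in E$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
Apply Proposition \ref{P:adaptive} in the general setting with $\delta=1/(8k)$, for each $k\geq2$. Together with Lemma \ref{L:W}, it shows that
\[
(W\cup\cR)\cap\bigcap_{k\geq2}\big(E\cup\cR\cup(\RR^2\setminus W_{1/k})\big)
\]
is coordinate winning. This set is contained in $E\cup\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:seq}]
Intersect $W\cup\cR$ with the sets given by Proposition \ref{P:fixed} in the general setting for $\delta=1/(8k)$, $k\geq2$. The result is coordinate winning. Let $z$ be a point of it which lies in $D_{\bQ}$. Then $z\notin\cR$, so $z\in W$. Hence $z$ belongs to the set $Y'$ for some $k$, and $\liminf_m\psi_m^{-1}\Phi(z;Q_m)>0$. For the last assertion, take $\psi_m=1$ and recall that $E_{\bQ}\subseteq D_{\bQ}$.
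\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Mad}]
Take $Q_m=2^m$ and $\psi_m=1/f(2^{m-1})$ for $m\geq1$. Then $\sum_m\psi_m^\gamma<+\infty$ for every $\gamma>0$. For $2^{m-1}\leq q\leq2^m$ we have
\[
qf(q)\la qx\ra\la qy\ra\geq\tfrac12\psi_m^{-1}\Phi(z;Q_m).
\]
Since $\Bad\subseteq D_{\bQ}$, the first assertion follows from Theorem \ref{T:seq}. The second follows by intersecting with $\Bad$, which is HAW \cite{BFKRW12}.
\end{proof}

\section{Proofs of Theorems \ref{T:curves} and \ref{T:lines}}\label{S:curves}

\begin{proof}[Proof of Theorem \ref{T:curves}]
In each case $F$ is locally Lipschitz. Put $\phi(x)=(x,F(x))$. We claim that $J$ is a countable union of sets $Z$, each having one of the following properties:
\begin{enumerate}
\item[(a)] $|F(x)-F(x')|\geq c|x-x'|$ on $Z$, for some $c>0$;
\item[(b)] the set $\phi(Z)$ is flat.
\end{enumerate}
If $F$ is locally bi-Lipschitz, this is clear. If $F$ is convex, then its set of minimum points satisfies (b), and every compact subinterval of $J$ disjoint from that set satisfies (a). Finally, let $F$ be locally $C^{1,1}$. By Taylor's formula, the zeros of $F'$ in any compact subinterval satisfy (b). Every compact subinterval on which $F'\neq0$ satisfies (a). This proves the claim.

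For each of these sets $Z$, the set $\phi^{-1}(E\cup\cR)\cup(J\setminus Z)$ is absolutely winning on $J$. In case (a), this follows from Theorem \ref{T:main} and Lemma \ref{L:transfer}(2). In case (b), it follows from Proposition \ref{P:adaptive} with $Y=\phi(Z)$, and Lemma \ref{L:transfer}(1). The intersection of these countably many sets is $\phi^{-1}(E\cup\cR)$.

If $\cC\cap\cR$ is countable, we intersect once more, with the complement of $\phi^{-1}(\cR)$. This applies to a strictly convex graph, which meets each line at most twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lines}]
The line $\cC$ meets each rational line at most once, so $\cC\cap\cR$ is countable. Part (1) is thus a case of Theorem \ref{T:curves}.

In part (2), the set $E_{\bQ}\cup(\RR^2\setminus D_{\bQ})$ is absolutely winning on $\cC$, by Theorem \ref{T:seq} and Lemma \ref{L:transfer}(2). Its intersection with $D_{\bQ}$ is $E_{\bQ}$. This gives one implication, and the inclusion $E_{\bQ}\subseteq D_{\bQ}$ gives the other.

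For part (3), use the flat setting with $Y=\cC$. Here $\ell_Y(z;Q)$ does not depend on $z\in\cC$, and $\Phi\leq\ell_Y$. So $E_{\bQ}\cap\cC=\varnothing$ if $\liminf_m\ell_Y(z;Q_m)=0$. Otherwise, take $\delta$ smaller than this lower limit. Then $Y'=\cC\setminus\cR$ in Proposition \ref{P:fixed}. That proposition with $\psi_m=1$, together with Lemma \ref{L:transfer}(1), completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

Let $K\subset(0,1)$ be the set of irrational numbers whose partial quotients all lie in $\{1,2\}$. It is compact and uniformly perfect, so it meets every absolutely winning set \cite[Section 4]{BFKRW12}. By bounded distortion, there is also $c\in(0,1)$ with the following property. For every $\lambda\in(0,1)$, the set $K$ splits into finitely many pieces of diameter at most $\lambda$ whose mutual distances are at least $c\lambda$. We construct $F$ so that $(x,F(x))\notin E\cup\cR$ for all $x\in K$.

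\medskip\noindent\emph{Construction.} We define successively finer finite partitions $\mathcal K_0=\{K\},\mathcal K_1,\dots$ of $K$. At the same time we define $F(x)=[0;a_1,a_2,\dots]$ for $x\in K$, with $a_1,\dots,a_n$ constant on each piece of $\mathcal K_n$. As usual, $q_{-1}=0$, $q_0=1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$.

Let $K'\in\mathcal K_n$. Since $K$ is compact and consists of irrational numbers, there is an integer $R_0\geq1$ such that $\{jq_nx:0\leq j\leq R_0\}$ is $\frac1{2(n+1)}$-dense modulo one for every $x\in K$. Choose an integer $R\geq R_0$ so large that
\begin{equation}\label{E:R}
\frac{R_0+1}{(Rq_n)^2}\leq(c\lambda)^{2-\frac1{n+1}},\qquad\text{where}\quad\lambda:=\frac1{6(n+1)Rq_n}.
\end{equation}
Split $K'$ into pieces of diameter at most $\lambda$ at mutual distance at least $c\lambda$. In each piece, take a point $x_0$ and choose $a_{n+1}\in[R,R+R_0]$ with $\la q_{n+1}x_0\ra\leq\frac1{2(n+1)}$. Since $q_{n+1}\leq3Rq_n$, every $x$ in this piece satisfies
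\begin{equation}\label{E:small}
\la q_{n+1}x\ra\leq\frac1{n+1}.
\end{equation}

\noindent\emph{Regularity.} The set $F(K')$ lies in an interval of length at most $(R_0+1)/(Rq_n)^2$. So if $x,x'\in K$ are first separated by $\mathcal K_{n+1}$, then \eqref{E:R} gives
\[
|F(x)-F(x')|\leq|x-x'|^{2-\frac1{n+1}}.
\]
For each fixed $n$, the distinct pieces of $\mathcal K_n$ are a positive distance apart. Hence, for every $\alpha<1$, there is $C_\alpha$ such that $|F(x)-F(x')|\leq C_\alpha|x-x'|^{1+\alpha}$ on $K$. Apply Whitney's extension operator to the $1$-jet $(F,0)$ on $K$; see \cite[Chapter VI]{Ste70}. This operator does not depend on $\alpha$, so the extension belongs to $C^{1,\alpha}(\RR)$ for every $\alpha<1$.

\medskip\noindent\emph{Diophantine properties.} Let $x\in K$ and $y=F(x)$. For $n\geq1$ and $q_n\leq Q<q_{n+1}$, inequality \eqref{E:small} gives
\[
\Phi((x,y);Q)\leq q_{n+1}\la q_ny\ra\la q_nx\ra\leq\frac1n.
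\]
So $(x,y)\notin E$. Moreover, $q_n\la q_nx\ra\la q_ny\ra\to0$, and we may take $R\geq n$ at every step, so that $y$ has unbounded partial quotients. A rational line through $(x,y)$ would have $AB\neq0$, since $x$ and $y$ are irrational. Then $y$ would be a rational affine image of the badly approximable number $x$, and hence badly approximable. Therefore $(x,y)\notin\cR$.

This shows that $E\cup\cR$ is not absolutely winning on the graph of $F$. By Lemma \ref{L:transfer}(1), it is not vertically winning. \qed

\end{document}
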